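\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\title{Spectral averaging for Jacobi matrices by trial vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of the theorem of del Rio, Martinez and Schulz-Baldes that averaging the spectral measure of a Jacobi matrix over finitely many bounded potential values yields a measure equivalent to the Lebesgue measure on an interval of energies. The lower bound comes from Chebyshev's inequality in the coupling constant, applied to a difference of two plane waves. It is explicit and holds on a larger interval than before. Their one-parameter theorem follows from the same inequality.
\end{abstract}

\section{Introduction}

When the coupling constant of a positive finite rank perturbation runs through the whole real line, the spectral measures of a vector in its range average to a multiple of the Lebesgue measure \cite{SW,LT}. For a bounded range of couplings this immediately gives an upper bound on the averaged measure, but no lower bound. Del Rio, Martinez and Schulz-Baldes \cite{dRMS} proved lower bounds for Jacobi matrices in two situations. Their Theorem~1 treats one coupling constant in a sufficiently long interval, following work on Sturm-Liouville operators \cite{dRT}. Their Theorem~2, which is the main concern of this note, treats finitely many random potential values of arbitrarily small size. In both cases the Jacobi matrix is arbitrary beyond the perturbed sites.

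\vspace{.2cm}

The proofs in \cite{dRMS} start from Carmona's formula and follow the rotation of the Pr\"ufer phase; the extension to matrix entries in \cite{SS} takes the same route. For several parameters, \cite{dRMS} also needs modified Pr\"ufer variables, Morse theory and the coarea formula. The related lower bounds on the density of states \cite{Weg,HM,Geb} are obtained by counting eigenvalues in finite volume, controlling the effect of boundary conditions and passing to the limit. None of these tools is used below. The total mass of the average over the real line is known exactly, so it suffices to show that large couplings do not carry all of it. This can be read off from a single approximate eigenvector.

\vspace{.2cm}

Section~\ref{sec-basic} recalls two standard formulas, with proofs. Section~\ref{sec-one} contains the inequality on which everything rests, and deduces the one-parameter theorem. The inequality transfers to the coupling constant the familiar argument that the spectral measure of an approximate eigenvector is concentrated in energy. We have not found this use of it in the literature. Section~\ref{sec-several} proves the several-parameter theorem directly from the inequality. There the cube of potentials is sliced parallel to its diagonal, an idea due to Wegner \cite{Weg,HM}.

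\section{Two basic formulas}
\label{sec-basic}

The Lebesgue measure of a Borel set $B$ is written $|B|$, and $1_B(H)$ is the corresponding spectral projection of a self-adjoint operator $H$. To prove $\rho(B)\geq c\,|B|$ for a finite measure $\rho$ and all Borel subsets $B$ of an interval, it is enough to do so for all sufficiently short subintervals, by additivity and outer regularity.

\subsection{The average over the real line}

For $W\geq 0$ put $\|\phi\|_W=\|W^{\frac12}\phi\|$. The next identity is the finite rank version of the formula of Simon and Wolff \cite{SW}. It can be found, with essentially the proof given here, in \cite[Theorem 4.1]{LT}; see \cite{GMN} for earlier operator-valued formulas.

\begin{proposi}
\label{prop-line}
Let $H$ be self-adjoint and let $W\geq 0$ have finite rank. For every vector $\phi$ and every Borel set $B$,
$$
\int_\RR ds\;\|1_B(H+sW)\,W\phi\|^2\;=\;|B|\;\|\phi\|_W^2\;.
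$$
\end{proposi}

\noindent {\bf Proof.} Fix $z$ with $\Im m(z)>0$. For real $s$, regard $F_s=W^{\frac12}(H+sW-z)^{-1}W^{\frac12}$ as a matrix on the range of $W$. Its imaginary part is positive definite, so its eigenvalues lie in the open upper half-plane. The resolvent identity $F_0-F_s=sF_0F_s$ gives $F_s=(s+F_0^{-1})^{-1}$. This rational function of $s$ has no pole in the closed lower half-plane and equals $s^{-1}+O(|s|^{-2})$ at infinity. Deforming $[-r,r]$ into the lower semicircle shows that $\int_{-r}^r ds\,F_s\to\imath\pi$ as $r\to\infty$. If $\nu(B)$ denotes the l.h.s. of the claim, then
$$
\int\nu(dE)\;\Im m\,\frac{1}{E-z}
\;=\;\int_\RR ds\;\Im m\,\langle W^{\frac12}\phi|F_s|W^{\frac12}\phi\rangle
\;=\;\pi\,\|\phi\|_W^2\;.
$$
Hence the measures $\nu$ and $\|\phi\|_W^2\,dE$ have the same Poisson integral, and so they coincide.
\hfill $\Box$

\subsection{Spectral measures at different sites}

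A Jacobi matrix on $\ell^2(\NN)$ is given by
\begin{equation}
\label{eq-Jacobi}
H|n\rangle\;=\;t_{n+1}|n+1\rangle+v_n|n\rangle+t_n|n-1\rangle\;,\qquad n\geq 1\;,
\end{equation}
with $t_n>0$, $v_n\in\RR$ and the convention $|0\rangle=0$. As in \cite{dRMS}, it is supposed to be in the limit point case, so that it defines a self-adjoint operator. Its spectral measure is $B\mapsto\|1_B(H)|1\rangle\|^2$.

\begin{proposi}
\label{prop-sites}
For a bounded Borel set $B$, the numbers $x_n=\|1_B(H)|n\rangle\|$ satisfy $x_0=0$ and
$$
|\,t_{n+1}x_{n+1}-t_nx_{n-1}|\;\leq\;x_n\;\sup_{E\in B}|E-v_n|\;.
$$
\end{proposi}

\noindent {\bf Proof.} Apply $1_B(H)$ to $t_{n+1}|n+1\rangle+t_n|n-1\rangle=(H-v_n)|n\rangle$ and take norms.
\hfill $\Box$

\section{Averaging over one parameter}
\label{sec-one}

We begin with the general inequality. It gives a positive lower bound on short intervals as soon as $\|\chi\|_W<a$.

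\begin{proposi}
\label{prop-trial}
Let $H$ be self-adjoint, let $W\geq 0$ have finite rank and let $E\in\RR$. Suppose that a vector $\psi$ in the domain of $H$ and a vector $\chi$ satisfy
$$
(H-E)\psi\;=\;W\chi\;,\qquad\|\psi\|_W\;=\;1\;.
$$
Then for every $a>0$ and every interval $B$ with midpoint $E$ and length $2\delta$,
$$
\int_{-a}^a ds\;\|1_B(H+sW)\,W\psi\|^2\;\geq\;
|B|\,\left[\,1-\Bigl(\frac{\|\chi\|_W}{a}+\|\psi\|\sqrt{\frac{\delta}{a}}\;\Bigr)^2\,\right]\;.
$$
\end{proposi}

\noindent {\bf Proof.} Applying $Q_s=1_B(H+sW)$ to the identity $sW\psi=(H+sW-E)\psi-W\chi$ gives
$$
\|Q_sW\psi\|\;\leq\;\frac{\|Q_sW\chi\|}{a}+\frac{\delta\,\|\psi\|}{|s|}\;,\qquad |s|>a\;.
$$
Take the $L^2$-norm over $|s|>a$ and use Proposition~\ref{prop-line} for $\chi$:
$$
\Bigl(\int_{|s|>a}ds\;\|Q_sW\psi\|^2\Bigr)^{\frac12}\;\leq\;
|B|^{\frac12}\,\Bigl(\frac{\|\chi\|_W}{a}+\|\psi\|\sqrt{\frac{\delta}{a}}\;\Bigr)\;.
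$$
By Proposition~\ref{prop-line} for $\psi$, the integral over all of $\RR$ equals $|B|$. Now subtract.
\hfill $\Box$

\vspace{.2cm}

The first application is Theorem~1 of \cite{dRMS}. It is not needed in Section~\ref{sec-several}. Let $H(0)$ be a Jacobi matrix and
$$
H(\mu)\;=\;H(0)+\mu W\;,\qquad W\;=\;\sum_{n=1}^Nw_n\,|n\rangle\langle n|\;,\qquad w_n\geq 0\;.
$$
Write $\rho_\mu$ for the spectral measure of $H(\mu)$ and $H^N(\mu)$ for its restriction to the first $N$ sites.

\begin{theo}
\label{theo-one}
Suppose that $w_m,w_{m+1}>0$ for some $m$, and that $E_0$ is an eigenvalue of both $H^N(\mu_-)$ and $H^N(\mu_+)$, where $\mu_0<\mu_-<\mu_+<\mu_1$. Then in a neighborhood of $E_0$ the measure $\rho=\int_{\mu_0}^{\mu_1}d\mu\,\rho_\mu$ has a density bounded above and below by positive constants.
\end{theo}

This covers both hypotheses of \cite{dRMS}. In their case (a), two different eigenvalue branches take the value $E_0$, and they do so at different couplings because the spectrum of $H^N(\mu)$ is simple. In their case (b), the numbers $1/\mu_\pm$ are eigenvalues of $W^{\frac12}(E_0-H^N(0))^{-1}W^{\frac12}$. If $\xi^\pm$ are the eigenvectors, then $(E_0-H^N(0))^{-1}W^{\frac12}\xi^\pm$ is an eigenvector of $H^N(\mu_\pm)$ with eigenvalue $E_0$.

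\vspace{.2cm}

\noindent {\bf Proof.} Let $x_n=\|1_B(H(\mu))|n\rangle\|$. Iterating Proposition~\ref{prop-sites} backwards and forwards gives
\begin{equation}
\label{eq-compare}
x_1^2\;\leq\;C\,(x_m^2+x_{m+1}^2)\;,\qquad x_1+\ldots+x_N\;\leq\;C\,x_1\;,
\end{equation}
uniformly in $\mu\in[\mu_0,\mu_1]$ and $B\subset[E_0-1,E_0+1]$. The first inequality and Proposition~\ref{prop-line} yield the upper bound $\rho(B)\leq C\,(w_m^{-1}+w_{m+1}^{-1})\,|B|$.

An eigenvector $\phi$ of $H^N(\mu)$ vanishes neither at $N$ nor at two adjacent sites. In particular the derivative $\|\phi\|_W^2/\|\phi\|^2$ of its simple eigenvalue w.r.t. $\mu$ is positive. Thus for $E$ in a compact neighborhood $J$ of $E_0$ there are couplings $\mu_-<\mu_+$ in $(\mu_0,\mu_1)$ and vectors $\phi^\pm$, all continuous in $E$, with $H^N(\mu_\pm)\phi^\pm=E\phi^\pm$ and $\phi^\pm_N=1$. Write $\mu_\pm=\overline{\mu}\pm b$ and extend $\phi^\pm$ by zero. Then $(H(\overline{\mu})-E)\phi^\pm=\mp\, b\,W\phi^\pm+t_{N+1}|N+1\rangle$, so that
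$$
(H(\overline{\mu})-E)(\phi^--\phi^+)\;=\;b\,W(\phi^-+\phi^+)\;.
$$
Moreover $2b\,\langle\phi^-|W|\phi^+\rangle=\langle\phi^-|H^N(\mu_+)-H^N(\mu_-)|\phi^+\rangle=0$, and therefore $\|\phi^--\phi^+\|_W=\|\phi^-+\phi^+\|_W>0$. Dividing by this number gives a pair $\psi,\chi$ as in Proposition~\ref{prop-trial} for $H(\overline{\mu})$, with
$$
\|\chi\|_W\;=\;b\;<\;a\;,\qquad\mbox{where }\;a=\min\{\overline{\mu}-\mu_0,\,\mu_1-\overline{\mu}\}\;.
$$
All these quantities are continuous on $J$. Hence there is $c>0$ such that, for every sufficiently short interval $B\subset J$ and the vector $\psi$ belonging to its midpoint,
$$
c\,|B|\;\leq\;\int_{\mu_0}^{\mu_1}d\mu\;\|1_B(H(\mu))\,W\psi\|^2\;\leq\;C'\rho(B)\;.
$$
The last step uses the second inequality of \eqref{eq-compare}.
\hfill $\Box$

\section{Averaging over several parameters}
\label{sec-several}

Let $H_0$ be any Jacobi matrix whose coefficients in \eqref{eq-Jacobi} are $t_n=1$ and $v_n=0$ for $n\leq N$. In the notation of \cite{dRMS}, this is $\Delta_N+J_N$. For $\lambda>0$ and $v\in I_N=[-\frac12,\frac12]^N$ consider
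\begin{equation}
\label{eq-model}
H_v\;=\;H_0+\lambda\sum_{n=1}^Nv_n\,|n\rangle\langle n|\;.
\end{equation}
Let $\rho_v$ be the spectral measure of $H_v$, and $\rho_{\lambda,N}=\int_{I_N}dv\,\rho_v$ its average.

\begin{theo}
\label{theo-several}
Let $\lambda>0$ and $N\geq\max\{2,\frac{90}{\lambda}\}$. Then for every Borel set $B\subset[-2,2]$,
$$
\frac{|B|}{2\lambda\;5^N\,(3+\lambda)^{2N}}\;\leq\;\rho_{\lambda,N}(B)\;\leq\;\frac{|B|}{\lambda}\;.
$$
In particular, $\rho_{\lambda,N}$ and the Lebesgue measure are equivalent on $[-2,2]$.
\end{theo}

This contains Theorem~2 of \cite{dRMS}, which asserts the equivalence for $0<\lambda<4$ and some $N=N(\lambda)$ on open intervals with closure in $(-2+\frac{\lambda}{2},2-\frac{\lambda}{2})$.

\vspace{.2cm}

\noindent {\bf Proof.} The upper bound is Proposition~\ref{prop-line} for the perturbation $|1\rangle\langle 1|$ and $s=\lambda v_1$.

For the lower bound, let $W$ be the projection onto the first $N$ sites and $a=\frac{2\lambda}{5}$. It suffices to treat an interval $B\subset[-2,2]$ of length $2\delta$ with $\delta\leq\frac{a}{25}$. Write its midpoint as $E=2\cos(k)$, put $k'=k+\frac{2\pi}{N}$, and choose the trial vector
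$$
\psi_n\;=\;\frac{e^{\imath kn}-e^{\imath k'n}}{\sqrt{2N}}\quad\mbox{for }n\leq N\;,\qquad\psi_n\;=\;0\quad\mbox{for }n>N\;.
$$
It has norm $1$, and the formula vanishes at $n=0$ and $n=N$. The $n$th entry of $(H_0-E)\psi$ is therefore $2(\cos(k)-\cos(k'))\,e^{\imath k'n}/\sqrt{2N}$ for $n<N$, it is $\psi_{N-1}$ for $n=N$, and it is $0$ for $n>N$. Each entry has modulus at most $\frac{4\pi}{N}/\sqrt{2N}$, whence $\|(H_0-E)\psi\|\leq\frac{9}{N}\leq\frac{\lambda}{10}$.

For $u$ in the small cube $U=[-\frac{1}{10},\frac{1}{10}]^N$, the vector $\chi=(H_u-E)\psi$ thus satisfies $W\chi=\chi$ and $\|\chi\|\leq\frac{\lambda}{5}=\frac{a}{2}$. Also $W\psi=\psi$ and $H_u+\lambda\tau W=H_{u+\tau{\bf 1}}$, where ${\bf 1}=(1,\ldots,1)$. Proposition~\ref{prop-trial} with $s=\lambda\tau$ gives
\begin{equation}
\label{eq-line}
\lambda\int_{-2/5}^{2/5}d\tau\;\|1_B(H_{u+\tau{\bf 1}})\,\psi\|^2\;\geq\;|B|\,\Bigl[1-\bigl(\tfrac12+\tfrac15\bigr)^2\Bigr]\;\geq\;\frac{|B|}{2}\;.
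\end{equation}
For $v\in I_N$ and $n<N$, Proposition~\ref{prop-sites} applied to $H_v$ shows $x_{n+1}\leq(2+\lambda)x_n+x_{n-1}$. Hence $x_n\leq(3+\lambda)^{n-1}x_1$ for $n\leq N$, and
$$
\|1_B(H_v)\,\psi\|^2\;\leq\;(x_1+\ldots+x_N)^2\;\leq\;(3+\lambda)^{2N}\rho_v(B)\;.
$$
Since $U+\tau{\bf 1}\subset I_N$ for $|\tau|\leq\frac25$, this bound can be inserted in \eqref{eq-line}. Integrating over $U$, which has volume $5^{-N}$, one obtains
$$
\rho_{\lambda,N}(B)\;\geq\;\int_{-2/5}^{2/5}d\tau\int_Udu\;\rho_{u+\tau{\bf 1}}(B)\;\geq\;\frac{|B|}{2\lambda\;5^N\,(3+\lambda)^{2N}}\;,
$$
as claimed.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Remark.} The energy range can be enlarged further. Let $0<\gamma\leq\frac{\lambda}{2}$ and $|\eta|\leq\frac{\lambda}{2}-\gamma$. On the subcube where $|\lambda v_n-\eta|\leq\gamma$ for all $n$, the operators $H_v-\eta$ form a family of the type \eqref{eq-model} with coupling $2\gamma$. Thus for $N\geq\max\{2,\frac{45}{\gamma}\}$ the density of $\rho_{\lambda,N}$ is bounded below by a positive constant on $|E|\leq 2+\frac{\lambda}{2}-\gamma$. One cannot go beyond $2+\frac{\lambda}{2}$, as this number bounds $\|H_v\|$ when $H_0$ is the free Laplacian.

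\vspace{.2cm}

\noindent {\bf Remark.} The order $1/\lambda$ of $N$, which also appears in \cite{dRMS}, cannot be improved in Theorem~\ref{theo-several}. Take $t_{N+1}=\epsilon<1$, and let the restriction of $H_0$ to the sites $n>N$ have its spectrum in $[3,\infty)$. The support of $\rho_{\lambda,N}$ in $[-2,2]$ is then covered by $N$ intervals of length $\lambda+2\epsilon$, which forces $N\geq 4/\lambda$. Like the bounds of \cite{dRMS,HM}, the lower bound above tends to $0$ with $\lambda$. The uniform bound for $N$ of order $\lambda^{-2}$, suggested heuristically in \cite{dRMS}, is not addressed here.

\begin{thebibliography}{dRMS}

\bibitem[dRMS]{dRMS} R. del Rio, C. Martinez, H. Schulz-Baldes, {\sl Spectral averaging techniques for Jacobi matrices}, arXiv:0802.2913 (2008).

\bibitem[dRT]{dRT} R. del Rio, O. Tchebotareva, {\sl Sturm-Liouville operators in the half axis with local perturbations}, J. Math. Anal. Appl. {\bf 329}, 557--566 (2007).

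\bibitem[Geb]{Geb} M. Gebert, {\sl A lower Wegner estimate and bounds on the spectral shift function for continuum random Schr\"odinger operators}, arXiv:1807.10060 (2018).

\bibitem[GMN]{GMN} F. Gesztesy, K. A. Makarov, S. N. Naboko, {\sl The spectral shift operator}, arXiv:math/9901112 (1999).

\bibitem[HM]{HM} P. D. Hislop, P. M\"uller, {\sl A lower bound for the density of states of the lattice Anderson model}, Proc. Amer. Math. Soc. {\bf 136}, 2887--2893 (2008).

\bibitem[LT]{LT} C. Liaw, S. Treil, {\sl Matrix measures and finite rank perturbations of self-adjoint operators}, arXiv:1806.08856 (2018).

\bibitem[SS]{SS} C. Sadel, H. Schulz-Baldes, {\sl Spectral averaging techniques for Jacobi matrices with matrix entries}, arXiv:0902.1937 (2009).

\bibitem[SW]{SW} B. Simon, T. Wolff, {\sl Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians}, Comm. Pure Appl. Math. {\bf 39}, 75--90 (1986).

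\bibitem[Weg]{Weg} F. Wegner, {\sl Bounds on the density of states in disordered systems}, Z. Phys. B {\bf 44}, 9--15 (1981).

\end{thebibliography}

\end{document}
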